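\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{A recursive hypergraph Mantel's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chao and Yu, and then I\v{l}kovi\v{c} and Yan, showed that certain families of three-edge $r$-uniform hypergraphs, called tents, have Tur\'an density $r!/r^r$. These families contain the generalised triangle. We show that if it is removed and $r$ is large, then the Tur\'an density is exactly $r!/(r^r-r)$, and is attained by the iterated blowup of an edge. This follows from a structure theorem for all optimally weighted hypergraphs avoiding the remaining tents. The same theorem shows that Erd\H{o}s' conjecture of a jump at $r!/r^r$, now known to be false in general, is true for every family that excludes these tents, and it characterises which of those families have Tur\'an density $r!/r^r$.
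\end{abstract}

\section{Introduction}

Let $\cF$ be a family of $r$-uniform hypergraphs, or \emph{$r$-graphs}. We use the following standard notation.
\begin{itemize}
\item The \emph{Tur\'an number} $\ex(n,\cF)$ is the largest size of an $n$-vertex $r$-graph with no subgraph in $\cF$.
\item The \emph{Tur\'an density} $\pi(\cF)$ is the limit of $\ex(n,\cF)/\binom nr$ as $n\to\infty$.
\end{itemize}
For graphs, every Tur\'an density is given by the Erd\H{o}s--Stone Theorem, and the first positive value is the $1/2$ of Mantel's Theorem. For $r\geq3$, exact values are rare; see the survey \cite{Kee}. One reason is that extremal constructions may be recursive. The simplest example is the \emph{iterated blowup of an edge}: take a balanced complete $r$-partite $r$-graph, and repeat the construction inside each part. Its density tends to $r!/(r^r-r)$. For $r=3$ it is asymptotically extremal for tight cycles minus an edge, of length at least 5 and not divisible by 3 \cite{BL,BLLP,LMP}. It also solves a Ramsey problem of Erd\H{o}s and Hajnal \cite{AHY,MR}.

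The smallest positive Tur\'an density of $r$-graphs is $r!/r^r$. Erd\H{o}s conjectured that this value is a \emph{jump}, meaning that some interval $(r!/r^r,r!/r^r+c)$ contains no Tur\'an density. Gu \cite{Gu} recently disproved this for $r\geq5$; see also \cite{GS}. Li, Liu and Mubayi showed that for large $r$ every number in $[r!/r^r,1]$ is a Tur\'an density, as reported in \cite{LL}. It is therefore natural to ask which families have density exactly $r!/r^r$, and under what conditions the jump survives.

The main examples come from hypergraph analogues of the triangle. For $1\leq i\leq r/2$, the \emph{tent} $\Delta_i=\Delta_{(r-i,i)}$ has three edges. Its \emph{base} is an edge $I\cup J$ with $|I|=i$ and $|J|=r-i$. The other two edges meet the base in $I$ and in $J$ respectively, and meet each other in a single vertex, the \emph{apex}. The tent $\Delta_1$ is the \emph{generalised triangle} $\TT_r$. On its own it has density $r!/r^r$ for $r=3,4$ \cite{FF83,Pik}, but not for $r=5,6$ \cite{FF89}. Let $\cF_{r,k}=\{\Delta_1,\ldots,\Delta_k\}$. Chao and Yu \cite{CY} proved by an entropy method that $\pi(\cF_{r,\floor{r/2}})=r!/r^r$, and Liu \cite{L} found the exact Tur\'an number. I\v{l}kovi\v{c} and Yan strengthened both results. Their density theorem is the following.

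\begin{theorem}[{\cite[Theorem 1.3]{IY}}]\label{thm:IY}
If $r\geq4$ and $k=\ceil{r/e}$, then $\pi(\cF_{r,k})=r!/r^r$.
\end{theorem}

They asked which subfamilies of $\cF_{r,\floor{r/2}}$ have this density. Chen, Liu, Yang and Zhu \cite{CLYZ} have since used the entropy method to give upper bounds for other three-edge hypergraphs.

The generalised triangle has a special role in Theorem~\ref{thm:IY}. It prevents two vertices with a common edge in their links from lying in an edge together, and so rules out recursion. Our first result gives the exact answer when it is allowed.

\begin{theorem}\label{thm:density}
Let $r$ be sufficiently large and $\ceil{r/e}\leq k\leq\floor{r/2}$. Then
\[\pi(\{\Delta_2,\ldots,\Delta_k\})=\frac{r!}{r^r-r}.\]
Moreover, an $n$-vertex $r$-graph that receives no homomorphism from any of these tents has at most $(n^r-n)/(r^r-r)$ edges. This bound is attained whenever $n$ is a power of $r$.
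\end{theorem}

As a consequence, a single $r$-graph with $O(\log r)$ edges also has this density (Corollary~\ref{cor:single}).

The entropy bound alone is not precise enough here. Without $\TT_r$ it loses a factor of about $1+1/r$, whereas the true increase is by a factor of about $1+r^{1-r}$. We instead prove an exact structure theorem: in the support of any optimal weighting, there is a partition into $r$ parts such that every edge either crosses all the parts or lies within one. This applies to every $r$-graph avoiding the tents, so it also controls all larger forbidden families.

To state our second result, let $T_r^+$ be the $r$-graph on $\{a_1,\ldots,a_r,b_2,\ldots,b_r\}$ whose edges are $\{a_1,\ldots,a_r\}$ and the $r$ sets $\{a_i,b_2,\ldots,b_r\}$.

\begin{theorem}\label{thm:jump}
Let $r$ be sufficiently large. Let $\cF$ be a family of $r$-graphs such that, for each $2\leq i\leq\ceil{r/e}$, some member of $\cF$ has a homomorphism to $\Delta_i$. Then the following hold.
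\begin{enumerate}[label=(\roman*)]
\item $\pi(\cF)=r!/r^r$ if and only if no member of $\cF$ is $r$-partite and some member has a homomorphism to $T_r^+$.
\item If $\pi(\cF)>r!/r^r$, then $\pi(\cF)\geq(1+r^{-r})\,r!/r^r$.
\end{enumerate}
\end{theorem}

Thus, for large $r$, Erd\H{o}s' conjecture holds for all these families. Our results do not cover small $r$. In particular, they do not decide whether $2/9$ is a jump for $3$-graphs. Nor do they determine the least $k$ for which $\pi(\cF_{r,k})=r!/r^r$.

Section~\ref{sec:prelim} sets up the entropy method in the form we need. Section~\ref{sec:main} proves the structure theorem and Theorem~\ref{thm:density}, and Section~\ref{sec:jump} proves Theorem~\ref{thm:jump}. Section~\ref{sec:conclusion} contains a further consequence and some questions.

\section{The entropy method}\label{sec:prelim}

From now on $r$ is large and $k=\ceil{r/e}$. We identify an $r$-graph with its edge set. Logarithms are natural.

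\subsection{Weightings and homomorphisms}

A \emph{homomorphism} of $r$-graphs is a map of vertices that sends edges onto edges. We call $H$ \emph{$\cF$-hom-free} if no member of $\cF$ has a homomorphism to $H$.

\begin{definition}[Weightings]
Let $H$ be an $r$-graph.
\begin{itemize}
\item A \emph{weighting} of $H$ assigns weights $x_v\geq0$ to the vertices, with total weight $r$. For a vertex set $A$, write $x(A)=\sum_{v\in A}x_v$ and $x^A=\prod_{v\in A}x_v$.
\item The \emph{weight} of a set system $G$ is $w(G)=\sum_{f\in G}x^f$. The maximum of $w(H)$ over all weightings is $\beta(H)$, and a weighting attaining it is \emph{optimal}.
\item The \emph{link} of $A$ is $L(A)=\{f\setminus A:A\subset f\in H\}$, and $d(A)=w(L(A))$. We abbreviate $d(\{u,v\})$ to $d(uv)$, and similarly elsewhere.
\item A \emph{face} is a subset of an edge, and $N(A)=\{v\notin A:A\cup\{v\}\text{ is a face}\}$.
\end{itemize}
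\end{definition}

With this normalisation, a single edge has $\beta=1$. If $x$ is optimal and all its weights are positive, then Lagrange multipliers give
\begin{equation}\label{eq:regular}
d(v)=\beta(H)\qquad\text{for every vertex }v.
\end{equation}
We also use the following standard description of the Tur\'an density; see \cite{Kee} or \cite[Section 2.2]{IY}.

\begin{lemma}\label{lem:hom}
For every family $\cF$ of $r$-graphs, $\pi(\cF)=\frac{r!}{r^r}\sup\{\beta(H):H\text{ is }\cF\text{-hom-free}\}$.
\end{lemma}

A homomorphism from $\Delta_i$ to $H$ exists exactly when there are an edge $f$ and an $i$-set $I\subset f$ with $N(I)\cap N(f\setminus I)\neq\emptyset$. Indeed, a vertex of this intersection serves as the image of the apex. We call $H$ \emph{admissible} if it is $\{\Delta_2,\ldots,\Delta_k\}$-hom-free, that is, if
\begin{equation}\label{eq:adm}
N(I)\cap N(f\setminus I)=\emptyset\qquad\text{whenever }I\subset f\in H\text{ and }2\leq|I|\leq k.
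\end{equation}
Subgraphs of admissible $r$-graphs are admissible.

\subsection{An entropy bound}

The next lemma is a linearised form of the bound given by Chao and Yu's ratio sequence \cite{CY}. Let $G$ be a nonempty $r$-graph with a positive weighting $x$. Choose an edge $f$ with probability $x^f/w(G)$ and order it uniformly at random. We call the result $(X_1,\ldots,X_r)$ a \emph{random ordered edge}, and write $X$ for its underlying set. Put
\[s_j=x\bigl(N(\{X_1,\ldots,X_{r-j}\})\bigr)\qquad(1\leq j\leq r).\]
For an edge $f$ and a vertex $v$, let
\[\cU(f,v)=\{S\subset f:v\in N(f\setminus S)\}.\]
This is an up-set of nonempty subsets of $f$. For any family $\cU$ of subsets of an $r$-set, let $u_j$ be the proportion of the $j$-subsets that lie in $\cU$, and define $\sigma(\cU)=\sum_{j=1}^ru_j/j$. Finally, let $\varphi(t)=t-1-\log t\geq0$.

\begin{lemma}\label{lem:entropy}
With this notation,
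\[\log w(G)+\EE\varphi(s_1)\leq\sum_vx_v\,\EE\bigl[\sigma(\cU(X,v))-1\bigr].\]
\end{lemma}
\begin{proof}
There is a second way to generate an ordered edge. Choose its vertices one at a time, taking each from $N(A)$ with probability proportional to its weight, where $A$ is the set chosen so far. This gives $(X_1,\ldots,X_r)$ probability $x^X/\prod_js_j$, whereas its actual probability is $x^X/(r!\,w(G))$. Relative entropy is nonnegative, so
\[\log w(G)\leq\sum_{j=1}^r\EE\log\frac{s_j}j\leq\sum_{j=1}^r\left(\frac{\EE s_j}j-1\right)-\EE\varphi(s_1).\]
Given $X$, its last $j$ vertices form a uniformly random $j$-subset. Hence $\sum_j\EE s_j/j=\sum_vx_v\EE\sigma(\cU(X,v))$. The lemma follows since $\sum_vx_v=r$.
\end{proof}

\subsection{Up-sets on a cycle}

We bound $\sigma$ by Katona's cycle method \cite{Kat}. This takes the place of the optimisation problem in \cite{IY}, and has the same threshold $r/e$.

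\begin{lemma}\label{lem:cycle}
Let $\cU$ be an up-set of nonempty subsets of an $r$-set. Suppose that there is no set $S$ with $|S|\leq k$ such that both $S$ and its complement lie in $\cU$. Then $\sigma(\cU)\leq1$.
\end{lemma}
\begin{proof}
Since $\cU$ is an up-set, each member of size at most $k$ meets every member. Fix a cyclic order of the ground set. For $j<r$, let $m_j$ be the number of arcs of length $j$ in $\cU$, and put $m_r=r$. By averaging over the order, it suffices to prove that $\sum_jm_j/j\leq r$.

We use the following fact. If $i\leq j<r$ and $a\geq1$ arcs of length $i$ are given, then at least $\min\{r,a+j-i\}$ arcs of length $j$ contain one of them. This holds because a nonempty proper subset of $\mathbb Z_r$ is never invariant under a shift by one.

If $m_k=0$, then $m_j=0$ for all $j\leq k$, and the sum is at most
\begin{equation}\label{eq:threshold}
r\sum_{j=k+1}^r\frac1j\leq r\log\frac rk\leq r.
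\end{equation}

Suppose that $m_k\geq1$, and let $k\leq j\leq r-k$. If an arc of length $r-j$ contains a member of $\cU$ of size $k$, then its complement is not in $\cU$. The fact above therefore gives $m_j\leq\max\{0,j+k-m_k\}$. Taking $j=k$ shows that $h=k-m_k$ is nonnegative. So $m_j\leq j+h$ for $k\leq j\leq r-k$.

For $i\leq k$, the same fact gives $m_i\leq\max\{0,i-h\}$, and the hypothesis gives $m_{r-i}\leq r-m_i$. As $m/i+(r-m)/(r-i)$ is increasing in $m$, we obtain
\[\sum_{j=1}^r\frac{m_j}j\leq\Phi(h):=\sum_{j=1}^k\frac{\max\{0,j-h\}}j+\sum_{j=k+1}^r\frac{\min\{j+h,r\}}j.\]
For $0\leq h<k$ we have
\[\Phi(h+1)-\Phi(h)=\sum_{j=k+1}^{r-h-1}\frac1j-\sum_{j=h+1}^k\frac1j,\]
which is increasing in $h$ because $k<r/2$. Thus $\Phi$ is convex on $\{0,\ldots,k\}$. Now $\Phi(0)=r$, and $\Phi(k)\leq r$ by \eqref{eq:threshold}. Hence $\Phi(h)\leq r$ throughout.
\end{proof}

For large $r$, Lemmas~\ref{lem:entropy} and~\ref{lem:cycle} together give another proof of Theorem~\ref{thm:IY}.

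\subsection{Links, close pairs and types}

In this subsection, $H$ is admissible and $x$ is any weighting. We first observe that links in $H$ do avoid the generalised triangle.

\begin{lemma}\label{lem:link}
Let $A$ be a set of $m$ vertices, where $1\leq m\leq4$. If $G\subset L(A)$ and all edges of $G$ lie in a set $W$, then
\[w(G)\leq\left(\frac{x(W)}{r-m}\right)^{r-m}.\]
In particular, $d(A)\leq e^m$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:IY}, Lemma~\ref{lem:hom} and homogeneity, it suffices to show that $L(A)$ is $\cF_{r-m,k}$-hom-free. Suppose that an edge of $L(A)$ splits as $I\cup J$ with $1\leq|I|\leq k$, and that some vertex $v$ extends both $I$ and $J$ to faces of $L(A)$. Then $v\in N(I\cup A)\cap N(J\cup A)$ in $H$. If $|I|\geq2$, the partition $(I,J\cup A)$ contradicts \eqref{eq:adm}. If $|I|=1$, choose $a\in A$ and use the partition $(I\cup\{a\},J\cup(A\setminus\{a\}))$ instead. The last assertion holds since $(r/(r-m))^{r-m}\leq e^m$.
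\end{proof}

\begin{definition}[Close pairs]
For distinct vertices $u,v$, let $c(u,v)=w(L(u)\cap L(v))$. The pair $uv$ is \emph{close} if $c(u,v)\geq2^{1-r}$.
\end{definition}

\begin{lemma}\label{lem:close}
If a set $A$ of at most four vertices contains a close pair, then
\[d(A)\leq\left(\frac{r+1}{2r-8}\right)^{r-4}.\]
\end{lemma}
\begin{proof}
Let $uv$ be a close pair in $A$, and let $W$ be the union of the edges of $L(u)\cap L(v)$. Lemma~\ref{lem:link} gives $x(W)\geq(r-1)/2$.

Let $z\in W$, and choose $g\in L(u)\cap L(v)$ containing $z$. Then $v\in N(g\setminus\{z\})$. Applying \eqref{eq:adm} to the edge $g\cup\{u\}$ with $I=\{u,z\}$ shows that $v\notin N(uz)$, and so $z\notin N(uv)$. Hence $x(N(uv))\leq r-x(W)\leq(r+1)/2$. Every edge of $L(A)$ lies in $N(uv)$, so Lemma~\ref{lem:link} completes the proof.
\end{proof}

\begin{definition}[Types]
For a tuple $f=(f_1,\ldots,f_r)$ of distinct vertices, let $f^{-i}$ be the set of its entries other than $f_i$. If $f$ is an ordered edge, a vertex $v$ has \emph{type $i$ at $f$} if $v\in N(f^{-i})$, or equivalently if $f^{-i}\in L(v)$.
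\end{definition}

\begin{lemma}\label{lem:type}
Let $f,g$ be ordered edges that differ in at most one position. If $v$ has type $i$ at $f$ and type $j$ at $g$, then $i=j$. In particular, a vertex has at most one type at each ordered edge.
\end{lemma}
\begin{proof}
Suppose that $i\neq j$. If $f$ and $g$ differ in position $j$, then $v$ also has type $j$ at $f$, so we may replace $g$ by $f$. Similarly, if they differ in position $i$, we may replace $f$ by $g$. We may therefore assume that they agree in positions $i$ and $j$.

Choose a third position $m$ in which they agree, and let $I=\{f_i,f_m\}$. Since $I\subset g^{-j}$, we have $v\in N(I)$. Since $f\setminus I\subset f^{-i}$, we also have $v\in N(f\setminus I)$. This contradicts \eqref{eq:adm}.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}\label{sec:main}

The main work is the following structure theorem.

\begin{theorem}\label{thm:structure}
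Let $r$ be sufficiently large. Let $H$ be a nonempty admissible $r$-graph, and let $x$ be an optimal weighting in which all weights are positive. Then $V(H)$ has a partition $V_1,\ldots,V_r$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every edge either has one vertex in each part or lies inside one part.
\item $|x(V_i)-1|\leq1/r$ for every $i$.
\item The links of any $r$ vertices from the same part have an edge in common.
\end{enumerate}
\end{theorem}

The positivity assumption loses nothing, since we may pass to the subgraph induced by the support of an optimal weighting. We first deduce Theorem~\ref{thm:density}.

For $r$-graphs $G$ and $G'$, let $G[G']$ be obtained by blowing up each vertex of $G$ into a class of size $|V(G')|$ and placing a copy of $G'$ in each class. Let $G^{(1)}=G$ and $G^{(t)}=G[G^{(t-1)}]$.

\begin{lemma}\label{lem:iterate}
Suppose that $F$ has an edge meeting every edge of $F$ in at least two vertices. If $G$ is $F$-hom-free, then so is $G^{(t)}$ for every $t$.
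\end{lemma}
\begin{proof}
Two edges of $G[G']$ with two common vertices either both come from the blowup of $G$ or both lie in the same copy of $G'$. So a homomorphism from $F$ to $G[G']$ yields one to $G$ or to $G'$. Now use induction on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\beta^*$ be the supremum of $\beta(H)$ over all admissible $H$. By \eqref{eq:regular} and Lemma~\ref{lem:link}, $\beta^*\leq e$. Apply Theorem~\ref{thm:structure} to the support of an optimal weighting of a nonempty admissible $H$. Write $x(V_i)=1+t_i$, so that $\sum_it_i=0$ and $|t_i|\leq1/r$, and put $q=\sum_it_i^2$. The subgraph induced by each part is admissible, so
\[\beta(H)\leq\prod_{i=1}^r(1+t_i)+\beta^*r^{-r}\sum_{i=1}^r(1+t_i)^r.\]
We have $\log(1+t_i)\leq t_i-t_i^2/3$ and $(1+t_i)^r\leq e^{rt_i}\leq1+rt_i+r^2t_i^2$. Therefore
\[\beta(H)\leq1-\frac q4+\beta^*r^{-r}(r+r^2q)\leq1+\beta^*r^{1-r}.\]
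Taking the supremum gives $\beta^*\leq r^r/(r^r-r)$. By Lemma~\ref{lem:hom}, this is the required upper bound on the density. It remains valid if further tents are forbidden.

Now let $G$ be admissible, with $n\geq r$ vertices and $m$ edges. The number of edges of $G^{(t)}$ is
\[m\sum_{j=0}^{t-1}n^jn^{(t-1-j)r}=m\,\frac{n^{tr}-n^t}{n^r-n}.\]
By Lemma~\ref{lem:iterate}, $G^{(t)}$ is admissible. Its uniform weighting shows that this number is at most $\beta^*n^{tr}/r^r$. Letting $t\to\infty$ gives $m\leq(n^r-n)/(r^r-r)$.

Finally, let $G$ be a single edge. Then $G^{(t)}$ is $\Delta_i$-hom-free for all $i\geq2$, again by Lemma~\ref{lem:iterate}. It has $n=r^t$ vertices and $(n^r-n)/(r^r-r)$ edges. This gives both the lower bound on the density and the assertion about powers of $r$.
\end{proof}

It remains to prove Theorem~\ref{thm:structure}. Fix $H$ and $x$ as in its statement. We call a quantity \emph{negligible} if its absolute value is at most $e^{-cr}$ for all large $r$, where $c>0$ is an absolute constant. We write $a\approx b$ if $a-b$ is negligible. A negligible quantity remains so after multiplication by a fixed power of $r$, or after taking a fixed root. The bound in Lemma~\ref{lem:close} is negligible.

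We begin by finding an almost complete $r$-partite subgraph.

\begin{lemma}\label{lem:partite}
There are disjoint sets $U_1,\ldots,U_r$ with $x(U_i)\approx1$ for every $i$ and the following property. If $Y_i\in U_i$ are chosen independently with probabilities proportional to their weights, then $Y=(Y_1,\ldots,Y_r)$ is an ordered edge with probability $\approx1$.
\end{lemma}
\begin{proof}
Let $G$ be obtained from $H$ by deleting every edge that contains a close pair. Closeness and $c(u,v)$ always refer to $H$. In this proof, faces and types refer to $G$. By Lemma~\ref{lem:close}, the deleted edges have negligible total weight. So $w(G)$ is at least $1$ minus a negligible quantity.

\textbf{Step 1: the entropy bound is almost tight.} Call a pair $(f,v)$ with $f\in G$ \emph{exceptional} if $\cU(f,v)$ fails the hypothesis of Lemma~\ref{lem:cycle}. By \eqref{eq:adm}, the offending set is then a singleton $\{a\}$. This means that $v\in N(f\setminus\{a\})$ and $v\in N(a)$. The first condition puts $f\setminus\{a\}$ in the links of both $a$ and $v$. The second shows that $av$ lies in an edge of $G$, and so is not close. Hence
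\[\sum_{(f,v)\text{ exceptional}}x^fx_v\leq\sum_{\substack{a\neq v\\av\text{ not close}}}x_ax_vc(a,v)\leq r^22^{1-r}.\]
We always have $\sigma\leq r$, and Lemma~\ref{lem:cycle} gives $\sigma\leq1$ for every pair that is not exceptional. By Lemma~\ref{lem:entropy},
\[\log w(G)+\EE\varphi(s_1)\leq\frac{r^32^{1-r}}{w(G)}.\]
Thus $\EE\varphi(s_1)$ is negligible. On $(0,r]$ we have $\varphi''\geq r^{-2}$, and so $\varphi(t)\geq(t-1)^2/(2r^2)$. It follows that $\EE(s_1-1)^2\leq\delta^3$ for some negligible $\delta>0$.

Call an ordered edge $f$ of $G$ \emph{good} if $|x(N(f^{-i}))-1|\leq\delta$ for every $i$. By symmetry and Markov's inequality, a random ordered edge is good with probability at least $1-r\delta$. At a good edge, Lemma~\ref{lem:type} shows that the vertices with no type have total weight at most $r\delta$.

\textbf{Step 2: resampling.} Let $Z^0$ be a random ordered edge of $G$. For $t=1,\ldots,r$, obtain $Z^t$ from $Z^{t-1}$ by replacing its $t$-th entry with a random vertex of type $t$ at $Z^{t-1}$, chosen with probability proportional to its weight. This is exactly the conditional distribution of that entry given the others. Hence every $Z^t$ is a random ordered edge.

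We may therefore fix $Z^0=f$ so that, conditionally on this choice, all of $Z^0,\ldots,Z^r$ are good with probability at least $1-(r+1)r\delta$. Let $U_i=N(f^{-i})$. These sets are disjoint, and $x(U_i)\approx1$.

Suppose that $Z^0,\ldots,Z^{t-1}$ are good. By Lemma~\ref{lem:type}, a vertex of type $t$ at $Z^{t-1}$ lies in $U_t$, unless it has no type at one of the earlier edges. So the new entry of $Z^t$ falls outside $U_t$ with probability at most $r^2\delta/(1-\delta)$. Consequently, with probability $\approx1$, the whole sequence is good and $Z^r\in U_1\times\cdots\times U_r$.

The sequence is determined by $f$ and its last term $g$. If it is good, its probability is at most $x^g(1-\delta)^{-r}$. Summing over $g$ shows that the edges in $U_1\times\cdots\times U_r$ have total weight at least $1$ minus a negligible quantity. Since $\prod_ix(U_i)\approx1$, the lemma follows.
\end{proof}

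Fix these sets and the random tuple $Y$. Faces and types now refer to $H$ again. The next lemma uses optimality to place every vertex, however small its weight, in a part.

\begin{lemma}\label{lem:parts}
There are a partition $V_1,\ldots,V_r$ of $V(H)$ and a set $B$ of negligible weight such that, for every $i$,
\begin{itemize}
\item $V_i\setminus B=U_i\setminus B$;
\item $\PP(Y^{-i}\in L(v))\approx1$ for every $v\in V_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B$ consist of the vertices outside $\bigcup_iU_i$, together with those $z\in U_i$, for any $i$, that satisfy $\PP(Y^{-i}\in L(z))<2/3$. By Lemma~\ref{lem:partite} and Markov's inequality, $x(B)$ is negligible. Distinct vertices $z,z'\in U_i\setminus B$ satisfy $c(z,z')\geq\frac13\prod_{j\neq i}x(U_j)$, and so form a close pair.

Fix any vertex $v$. By \eqref{eq:regular}, its link has weight $\beta(H)\geq1$. The edges of $L(v)$ that meet $B$ have weight at most $e^2x(B)$, by Lemma~\ref{lem:link}. Those that contain a close pair have negligible weight, by Lemma~\ref{lem:close}. Each remaining edge has its $r-1$ vertices in different sets $U_i$. Thus the expected number of indices $i$ with $Y^{-i}\in L(v)$ is at least $1$ minus a negligible quantity.

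There are always at most $r$ such indices. When $Y$ is an edge there is at most one, by Lemma~\ref{lem:type}. Hence, with probability $\approx1$, the tuple $Y$ is an edge at which $v$ has a type.

Let $p_i$ be the probability that $Y$ is an edge at which $v$ has type $i$. Take an independent copy $Y'$ of $Y$, and pass from $Y$ to $Y'$ by changing one entry at a time. Each of the $r+1$ tuples visited has the distribution of $Y$. So, with probability $\approx1$, all of them are edges at which $v$ has a type. By Lemma~\ref{lem:type}, these types are then equal. Therefore $\sum_ip_i^2\approx1$. As $\sum_ip_i\leq1$, there is a unique $i$ with $p_i\approx1$, and we put $v$ in $V_i$.

If $v\in U_i\setminus B$, then $p_i>1/2$, so $v\in V_i$. Since the sets $U_i\setminus B$ partition $V(H)\setminus B$, this proves the first assertion.
\end{proof}

We can now exclude the unwanted edges altogether.

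\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the partition from Lemma~\ref{lem:parts}. Property (ii) holds because $x(V_i)\approx x(U_i)\approx1$. Property (iii) follows from a union bound. Also, any two vertices of the same part form a close pair.

Suppose that (i) fails. After relabelling, some edge contains distinct vertices $a,y\in V_1$ and a vertex $z\in V_2$. We claim that $d(yz)$ is negligible.

First consider the edges through $y$ and $z$ that have two vertices in one part. Each contains a set $A\supset\{y,z\}$ of size three or four that includes a close pair. By Lemma~\ref{lem:close}, their total contribution to $d(yz)$ is negligible. The edges through $y$ and $z$ with a further vertex in $B$ contribute at most $e^3x(B)$.

Every other edge through $y$ and $z$ has the form $\{y,z\}\cup J$, where $J$ has one vertex in each of $U_3,\ldots,U_r$. Since $a\in N(yz)$, condition \eqref{eq:adm} gives $a\notin N(J)$. On the other hand, $Y^{-1}\in L(a)$ implies $a\in N(\{Y_3,\ldots,Y_r\})$, and this happens with probability $\approx1$. So these sets $J$ also have negligible total weight, which proves the claim.

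As $\PP(Y^{-1}\in L(y))\approx1$, the sum $\sum_{z'\in U_2}x_{z'}d(yz')$ is at least $1$ minus a negligible quantity. The vertices of $B$ contribute at most $e^2x(B)$ to it. Hence some $z'\in V_2$ satisfies $d(yz')\geq1/2$. By the claim, $z'\neq z$. The pair $zz'$ is close, so $d(zz')$ is negligible.

We finish with the usual second-order condition at a maximum; see \cite{LL} for a recent use of it. Add $t$ to each of $x_y$ and $x_{z'}$, and subtract $2t$ from $x_z$. For small $t>0$ this is still a weighting. By \eqref{eq:regular}, the term linear in $t$ vanishes, so $w(H)$ changes by
\[t^2\bigl(d(yz')-2d(yz)-2d(zz')\bigr)+O(t^3).\]
This is positive for small $t$, contradicting the optimality of $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:jump}}\label{sec:jump}

The structure theorem shows that a single $r$-graph accounts for any excess over $r!/r^r$.

\begin{lemma}\label{lem:obstruction}
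If $H$ is admissible and $\beta(H)>1$, then $H$ contains $T_r^+$.
\end{lemma}
\begin{proof}
Pass to the support of an optimal weighting and apply Theorem~\ref{thm:structure}. The edges with one vertex in each part have total weight at most $\prod_ix(V_i)\leq1$. So some edge $\{a_1,\ldots,a_r\}$ lies inside a part. By property (iii), the links of $a_1,\ldots,a_r$ share an edge $\{b_2,\ldots,b_r\}$, which contains none of the $a_i$. These vertices span a copy of $T_r^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Homomorphisms compose, so every $\cF$-hom-free $r$-graph is admissible. We apply Lemma~\ref{lem:hom} in three cases.

If some member of $\cF$ is $r$-partite, then every $\cF$-hom-free $r$-graph is empty, and $\pi(\cF)=0$.

Suppose next that no member is $r$-partite, and that some member has a homomorphism to $T_r^+$. Then a single edge is $\cF$-hom-free. No $\cF$-hom-free $H$ contains $T_r^+$, so $\beta(H)\leq1$ by Lemma~\ref{lem:obstruction}. Hence $\pi(\cF)=r!/r^r$.

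In the remaining case, $T_r^+$ is $\cF$-hom-free. Giving each $a_i$ weight $1/r$ and each $b_j$ weight $1$ shows that $\beta(T_r^+)\geq1+r^{-r}$. Thus $\pi(\cF)\geq(1+r^{-r})\,r!/r^r$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Our proof needs $r$ to be large so that the bound in Lemma~\ref{lem:close} is small. The iterated blowup, however, gives the lower bound for every $r\geq4$.

\begin{question}
Is $\pi(\{\Delta_2,\ldots,\Delta_{\floor{r/2}}\})=r!/(r^r-r)$ for every $r\geq4$?
\end{question}

For $r=4$ and $r=5$ this family is a single three-edge hypergraph, and the predicted densities are $2/21$ and $1/26$.

The tent $\Delta_2$ cannot be dropped from Theorem~\ref{thm:density}. To see this, take a complete $r$-partite $r$-graph with two parts of sizes $\floor{r/2}$ and $\ceil{r/2}$ and all other parts of size one. Add the union $g$ of the two large parts as an edge. Any other edge meets $g$ in exactly two vertices, so a homomorphic image of $\Delta_i$ with $i\geq3$ would use only $g$, or avoid $g$ entirely. Both are impossible, since tents are not $r$-partite. Giving each part weight $1$ shows that $\beta\geq1+(2/(r+1))^r$, which exceeds $r^r/(r^r-r)$ for large $r$.

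\begin{question}
For large $r$ and fixed $s\geq3$, what is $\pi(\{\Delta_s,\ldots,\Delta_{\floor{r/2}}\})$?
\end{question}

\subsection{Generalised tents}

Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be a partition of $r$ with $m\geq2$. The $r$-graph $\Delta_\lambda$ has a base edge divided into sets of sizes $\lambda_1,\ldots,\lambda_m$, and $m$ further edges. The $j$-th of these meets the base in the $j$-th set, and any two of them meet exactly in a common apex. Mubayi and Pikhurko \cite{MP} proved that $\pi(\Delta_{(1,\ldots,1)})=r!/r^r$, and this was extended in \cite{CY,IY}. Theorem~\ref{thm:density} gives a recursive counterpart.

\begin{corollary}\label{cor:single}
Let $r$ be sufficiently large. Suppose that all parts of $\lambda$ are at least $2$, and that every integer from $2$ to $\ceil{r/e}$ is the sum of some of its parts. Then $\pi(\Delta_\lambda)=r!/(r^r-r)$. In particular, some $r$-graph with $O(\log r)$ edges has this Tur\'an density.
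\end{corollary}
\begin{proof}
If some of the parts sum to $i$, then sending the corresponding sets onto $I$ and the others onto $J$ extends to a homomorphism from $\Delta_\lambda$ to $\Delta_i$. So every $\Delta_\lambda$-hom-free $r$-graph is admissible, and the upper bound follows from Theorem~\ref{thm:density} and Lemma~\ref{lem:hom}. As $\Delta_\lambda$ is not $r$-partite, Lemma~\ref{lem:iterate} shows that the iterated blowup of an edge is $\Delta_\lambda$-hom-free. This gives the lower bound.

For the last assertion, let $t$ be least such that $2^{t+1}-2\geq k$. The parts $3,2,4,\ldots,2^t$ have every integer from $2$ to $k$ as a subset sum. Their total is at most $2k+5\leq r-2$, so one more part completes them to a suitable partition of $r$.
\end{proof}

\end{document}
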